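\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{org}{Organization}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniform bounds for extremal subsets]{A short proof of the uniform bounds for extremal subsets in Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C23}
\keywords{Alexandrov spaces, extremal subsets, Betti numbers, volume, gradient flow, strainers}

\begin{abstract}
Fujioka proved that the dimension, a lower curvature bound, and the diameter of an Alexandrov space control the number of its extremal subsets, their Betti numbers, and their volumes.
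We give a short proof with computable constants, based on the pigeonhole principle and gradient flows of distance functions.
It uses no collapsing sequences, no fibration or stability theorem, and no gradient-exponential map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}
The extremal subsets of an Alexandrov space, introduced by Perelman--Petrunin \cite{PP1}, are the closed subsets that gradient curves of distance functions cannot leave.
Examples include the whole space, its boundary, and the faces of a Euclidean cube.
The purpose of this paper is to give a simple proof of the following theorem of Fujioka \cite[1.1]{F1}.

\begin{thm}\label{thm:main}
Let $M$ be an $n$-dimensional Alexandrov space with curvature $\ge\kappa$ and diameter $\le D$.
There is a constant $C$, depending only on $n$, $\kappa$, and $D$, such that:
\begin{enumerate}
\item $M$ has at most $C$ extremal subsets.
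\item $\sum_q\dim H_q(E;\mathcal F)\le C$ for every extremal subset $E$ and every field $\mathcal F$.
\item $\mathcal H^m(E)\le C$ for every $m$-dimensional extremal subset $E$.
\end{enumerate}
\end{thm}

In (3), dimension means Hausdorff dimension, which agrees with the topological one \cite[1.1]{F2}.
We prove the bound on the Hausdorff measure $\mathcal H^m$ both for the metric of $M$ and for the induced intrinsic metric $d_E$ of $E$.

\subsection{Related results}
Perelman--Petrunin \cite[3.6]{PP1} showed that a given compact space has finitely many extremal subsets.
According to \cite{F1}, the uniform bound (1) has also been attributed to unpublished work of Petrunin.
For $E=M$, part (2) is due to Gromov \cite{G} for manifolds and to Liu--Shen \cite{LS} for Alexandrov spaces.
Part (3) also follows from the estimates of Li--Naber \cite{LN} for singular sets, combined with \cite{F2}.

The proof in \cite{F1} rests on Yamaguchi's essential coverings \cite{Y}, which are obtained by rescaling a collapsing sequence until the dimension of its limit increases.
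Part (2) then needs the fibration and stability theorems for extremal subsets \cite{PP1}, \cite{K}.
Part (3) needs a refined rescaling theorem, the stratification of extremal subsets, and surjectivity and speed estimates for the gradient-exponential map.
None of these is used here, nor are the almost-cone and almost-splitting theorems of \cite{LN}.

\subsection{Main tools}
Parts (1) and (2) come from one integer.
Let $K(x,r)$ be the largest number of minimal geodesics of length $r$ that start at $x$ and make pairwise angles $>\pi/3$.
It is bounded in terms of $n$ and is monotone in $r$.
For example, on a thin flat cylinder it equals $5$ at small scales and $2$ at large scales.
The main observation is that, on a range of scales where $K(x,\cdot)$ is constant, the gradient flow of the distance from the endpoints of such geodesics moves points \emph{toward} $x$.
This flow preserves all extremal subsets at once, and it replaces both the fibration theorem and the stability theorem.
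A reverse induction on $K$ then gives (1) and (2).

The scheme of this induction, and the use of ranks of inclusion maps, are Gromov's (\cite{G}, see also \cite{C}); $K$ takes the place of his count of critical points.
A similar monotone packing number appears in \cite[\S3]{LN}.
Mitsuishi--Yamaguchi \cite{MY} used the flow of the distance from a sphere to contract sufficiently small balls, and Lemma \ref{lem:flow} extends their idea to annuli.
The reduction of (1) to spaces of directions is that of \cite[3.6]{PP1} and \cite[\S4]{F1}.

Part (3) comes from the fact that every large finite set contains an almost collinear triple (cf.\ \cite{EF}, \cite{LOZ}).
Such a triple, lying near one fiber of a strainer map, adds a new pair to the strainer.
An $m$-dimensional extremal subset has no point strained by $m+1$ pairs (cf.\ \cite[\S3]{F2}), and the estimate follows by summing a geometric series.
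Counting along fibers goes back to \cite[\S10]{BGP}, and an induction of this kind on the number of pairs is used in \cite{LN}.
The simplification here is that the three-point lemma alone bounds the fibers.
Moreover, we impose only a triangular half of the strainer inequalities, so adding a pair does not increase the error.
Asymmetric strainers have been used in Busemann spaces in \cite{FG} and \cite{HY}.

\subsection{Remarks and corollaries}
The constants can be computed from the proof, but we have not tried to make them small.
We do not recover the essential coverings of \cite{Y}, or the packing estimate with variable radii of \cite{LN}.
We do recover both corollaries in \cite{F1}.

\begin{cor}\label{cor:nonneg}
If $M$ has nonnegative curvature and is possibly noncompact, then (1) and (2) of Theorem \ref{thm:main} hold with $C=C(n)$.
\end{cor}

\begin{cor}\label{cor:precpt}
For fixed $n$, $\kappa$, and $D$, the spaces $(E,d_E)$, where $E$ is a connected extremal subset as in Theorem \ref{thm:main}, form a Gromov--Hausdorff precompact class.
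\end{cor}

\begin{org}
The standard facts that we use are stated in \S\ref{sec:pre}.
The flow and the induction are in \S\ref{sec:ind}.
Parts (1), (2), and (3) of Theorem \ref{thm:main} are proved in \S\ref{sec:num}, \S\ref{sec:betti}, and \S\ref{sec:vol}, respectively.
\end{org}

\section{Preliminaries}\label{sec:pre}

After rescaling, we may assume $\kappa=-1$.
Throughout, $M$ is a complete Alexandrov space of dimension $n\ge1$ and curvature $\ge-1$.
Open and closed balls are written $B(p,r)$ and $\bar B(p,r)$.
A set is \emph{$\varepsilon$-discrete} if its distinct points are at distance $\ge\varepsilon$, and $N_\varepsilon(X)$ is the largest cardinality of an $\varepsilon$-discrete subset of $X$.
The symbol $C(\cdots)$ stands for various constants depending only on the listed arguments.

\subsection{Alexandrov spaces}
See \cite{BGP} and \cite[Ch.~10]{BBI} for the following facts.
The Bishop--Gromov inequality gives
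\begin{equation}\label{eq:pack}
N_s(\bar B(p,r))\le C(n,D)(r/s)^n\qquad(0<s\le r\le D).
\end{equation}
Hence any $X\subset\bar B(p,r)$ is covered by that many open $s$-balls centered in $X$.

The space of directions $\Sigma_x$ is an $(n-1)$-dimensional Alexandrov space with curvature $\ge1$ and diameter $\le\pi$; for $n=1$ it has at most two points.
Its triangles have perimeter $\le2\pi$.
By \eqref{eq:pack}, it contains at most $C(n,\theta)$ directions with pairwise angles $>\theta$.
We write $y'_x\in\Sigma_x$ for the direction of a minimal geodesic $xy$, and $\angle zxy$ for $\angle(z'_x,y'_x)$.

Let $Z\subset M$ be finite and nonempty, and let $f=\dist_Z$.
For $x\notin Z$, the first variation formula says that $d_xf(\xi)=-\cos\theta$, where $\theta$ is the least angle between $\xi\in\Sigma_x$ and a minimal geodesic from $x$ to a nearest point of $Z$.
By Toponogov's theorem, $f''\le\coth f$ along minimal geodesics.
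For $0<R\le1$ we have $\coth(R/2)\le4/R$.
Therefore, if $f\ge R/2$ along $xy$, then
\begin{equation}\label{eq:conc}
f(y)\le f(x)+|xy|\,d_xf(y'_x)+2|xy|^2/R.
\end{equation}
In particular, for any choice of minimal geodesics,
\begin{equation}\label{eq:cos}
\cos\angle zxy\le\frac{|zx|-|zy|}{|xy|}+\frac{2|xy|}R
\qquad\text{if }0<2|xy|\le R\le\min\{|zx|,1\}.
\end{equation}

\subsection{Extremal subsets}
A closed set $E\subset M$ is \emph{extremal} if $d_x\dist_q\le0$ whenever $q\notin E$ and $x$ is a local minimum point of $\dist_q|_E$.
This includes $\emptyset$ and $M$.
For $x\in E$, let $\Sigma_xE$ be the set of limits of directions $y'_x$ as $y\in E\setminus\{x\}$ tends to $x$.
The next two facts, from \cite[\S1, \S3]{PP1}, are needed only in \S\ref{sec:num}.
Let $E$ and $F$ be extremal.
\begin{itemize}
\item[(E1)] The set $\overline{E\setminus F}$ is extremal in $M$. For $x\in E$, the set $\Sigma_xE$ is extremal in $\Sigma_x$.
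\item[(E2)] If $x\in E\cap F$ and $\Sigma_xE=\Sigma_xF$, then $x\notin\overline{E\setminus F}$.
\end{itemize}
The second is a special case of the formula $\Sigma_x(\overline{E\setminus F})=\overline{\Sigma_xE\setminus\Sigma_xF}$.

\subsection{Gradient curves}
See \cite[\S1, \S2, 4.1.2]{Pet} for the following facts.
Let $f=\dist_Z$ as above.
At each $y\notin Z$, the \emph{gradient} $\nabla_yf$ is the tangent vector characterized by
\[d_yf(\xi)\le\langle\nabla_yf,\xi\rangle\quad(\xi\in\Sigma_y),\qquad d_yf(\nabla_yf)=|\nabla_yf|^2.\]
It has norm $\le1$.
There is a continuous \emph{gradient flow} $\Phi^\tau$, $\tau\ge0$, on $M\setminus Z$, whose orbits are $1$-Lipschitz curves with right tangent vector $\nabla f$.
An orbit that starts in an extremal subset stays in it.

\section{Compression of balls}\label{sec:ind}

Let $K(x,r)$ be as in \S\ref{sec:intro}.
It is nonincreasing in $r$ and is at most some integer $K_0=K_0(n)$.
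In particular, for each $x$, it is constant for small $r>0$.

\begin{dfn}
Let $0\le t<\rho$.
The ball $B(x,\rho)$ \emph{compresses to radius $t$} if there is a homotopy $\Phi^\tau:B(x,\rho)\to B(x,\rho)$, $\tau\ge0$, with $\Phi^0=\mathrm{id}$, such that each curve $\tau\mapsto\Phi^\tau(y)$ is $1$-Lipschitz, stays in every extremal subset containing $y$, and satisfies
\begin{equation}\label{eq:comp}
|x\,\Phi^\tau(y)|\le\max\{t,\,|xy|-\tau/4\}.
\end{equation}
\end{dfn}

In this case $\Phi^{4\rho}$ maps $E\cap B(x,\rho)$ into $E\cap\bar B(x,t)$ for every extremal subset $E$.
If $t=0$, then $E\cap B(x,\rho)$ is empty or contractible.

\begin{lem}\label{lem:flow}
Let $0\le t<\rho\le R/16$ and $R\le1$.
If $K(x,\cdot)$ is constant on $(t,R]$, then $B(x,\rho)$ compresses to radius $t$.
In particular, all sufficiently small balls centered at $x$ compress to radius $0$.
\end{lem}

\begin{proof}
Let $k$ be the constant value.
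If $k=0$, then $M=\bar B(x,t)$ and we take $\Phi^\tau=\mathrm{id}$.
Otherwise choose minimal geodesics $xz_1,\dots,xz_k$ of length $R$ with pairwise angles $>\pi/3$, and put $f=\dist_{\{z_1,\dots,z_k\}}$.

Suppose $t<|xy|\le\rho$.
Since $K(x,|xy|)=k$, a minimal geodesic $xy$ makes an angle $\le\pi/3$ with some $xz_i$.
Applying \eqref{eq:conc} to $xy$ in both directions, we get
\begin{align*}
f(y)&\le f(x)-|xy|/2+2|xy|^2/R,\\
f(x)&\le f(y)+|xy|\,d_yf(x'_y)+2|xy|^2/R.
\end{align*}
Adding these gives $d_yf(x'_y)\ge1/2-4|xy|/R\ge1/4$.
Hence
\[d_y\dist_x(\nabla_yf)\le-\langle\nabla_yf,x'_y\rangle\le-d_yf(x'_y)\le-1/4.\]
So the gradient flow of $f$ decreases $\dist_x$ at a rate of at least $1/4$ in the region $t<\dist_x\le\rho$, which gives \eqref{eq:comp}.
\end{proof}

The next proposition is the form of Gromov's induction that we need.

\begin{prop}\label{prop:ind}
Let $\chi(p,r)\in[0,\infty]$ be defined for $p\in M$ and $0<r\le1/50$.
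Suppose that there are constants $A\ge1$ and $a\ge0$ such that, for all $(p,r)$:
\begin{itemize}
\item[(a)] $\chi(p,r)\le A\sup\{\chi(y,s)\mid y\in B(p,r),\ s\le r/250\}$;
\item[(b)] if $|px|\le2r$ and $B(x,3r)$ compresses to radius $r/5$, then $\chi(p,r)\le\chi(x,r/4)$;
\item[(c)] if $|px|\le2r$ and $B(x,3r)$ compresses to radius $0$, then $\chi(p,r)\le a$.
\end{itemize}
Then $\chi\le aA^{K_0}$.
\end{prop}

Note that $B(p,r)\subset B(x,3r)\subset B(p,5r)$ in (b) and (c).

\begin{proof}
Let $\mathcal B_k$ be the set of pairs $(p,r)$ such that $K(x,50r)\ge k$ for all $x\in B(p,2r)$.
We show by reverse induction on $k$ that $\chi\le c_k:=aA^{K_0-k}$ on $\mathcal B_k$.
The set $\mathcal B_{K_0+1}$ is empty, and the case $k=0$ is the assertion.

Let $k\le K_0$, and suppose that $(p,r)\in\mathcal B_k$ and $\chi(p,r)>c_k$.
By (a), there are $y\in B(p,r)$ and $s\le r/250$ with $\chi(y,s)>c_{k+1}$.
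By the induction hypothesis, $(y,s)\notin\mathcal B_{k+1}$.
Thus some $x\in B(y,2s)\subset B(p,3r/2)$ satisfies
\[k\le K(x,50r)\le K(x,r/5)\le K(x,50s)\le k.\]
By Lemma \ref{lem:flow} and (b), we have $\chi(x,r/4)>c_k$.
Moreover $B(x,r/2)\subset B(p,2r)$, so $(x,r/4)\in\mathcal B_k$ by the monotonicity of $K$.

Repeating this step gives pairs $(p_j,r_j)$ with $r_j\to0$ and $\chi(p_j,r_j)>c_k$, for which the balls $\bar B(p_j,2r_j)$ are nested.
Let $z$ be their common point.
For large $j$, the ball $B(z,3r_j)$ compresses to radius $0$ by Lemma \ref{lem:flow}.
Then (c) gives $\chi(p_j,r_j)\le a\le c_k$, a contradiction.
\end{proof}

\section{Numbers of extremal subsets}\label{sec:num}

For $X\subset M$, let $\nu(X)$ be the number of distinct sets $E\cap X$, where $E$ is extremal in $M$.
If $X\subset\bigcup_\alpha X_\alpha$, then $\nu(X)\le\prod_\alpha\nu(X_\alpha)$.
Hence Theorem \ref{thm:main}(1) follows from \eqref{eq:pack} and the next statement.

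\begin{thm}\label{thm:num}
For $p\in M$ and $r\le1/50$, we have $\nu(B(p,r))\le C(n)$.
\end{thm}

\begin{proof}
By induction on $n$, we may apply Theorem \ref{thm:main}(1) to spaces of directions.
So each $\Sigma_x$ has at most $C(n)$ extremal subsets; this is trivial for $n=1$.
We check the hypotheses of Proposition \ref{prop:ind} for $\chi(p,r)=\log\nu(B(p,r))$.
Condition (a) holds with $A=C(n)$ by \eqref{eq:pack}.

For (b), suppose that extremal subsets $E$ and $F$ agree in $B(x,r/4)$.
The set $\overline{E\setminus F}$ is extremal by (E1) and misses $\bar B(x,r/5)$.
By compression, it misses $B(x,3r)$.
The same holds for $\overline{F\setminus E}$, so $E$ and $F$ agree in $B(p,r)$.

For (c), compression shows that an extremal subset not containing $x$ misses $B(p,r)$.
If $x\in E\cap F$ and $\Sigma_xE=\Sigma_xF$, then by (E1) and (E2) this applies to $\overline{E\setminus F}$ and $\overline{F\setminus E}$.
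So $E$ and $F$ agree in $B(p,r)$.
Thus $\nu(B(p,r))$ exceeds the number of extremal subsets of $\Sigma_x$ by at most one, and (c) holds with $a=C(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonneg} for part (1)]
By rescaling, Theorem \ref{thm:num} holds for all $r>0$.
Any finitely many distinct extremal subsets are already distinct in some ball.
\end{proof}

\section{Betti numbers of extremal subsets}\label{sec:betti}

We use singular homology with coefficients in an arbitrary fixed field.
For $X\subset Y$, let $b(X,Y)$ be the rank of the induced map $\bigoplus_{q\le n}H_q(X)\to\bigoplus_{q\le n}H_q(Y)$.
It does not increase when $X$ shrinks or $Y$ grows.
We include a proof of Gromov's topological lemma \cite[Appendix]{G}.

\begin{lem}\label{lem:rank}
Let $U_\alpha^0\subset\dots\subset U_\alpha^{n+1}$, $1\le\alpha\le N$, be open subsets of a topological space.
Put $U^i=\bigcup_\alpha U_\alpha^i$ and $U_I^i=\bigcap_{\alpha\in I}U_\alpha^i$.
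If $b(U_I^i,U_I^{i+1})\le c$ for all $I\ne\emptyset$ and $0\le i\le n$, then $b(U^0,U^{n+1})\le(n+1)2^Nc$.
\end{lem}

\begin{proof}
Fix $q\le n$.
The Mayer--Vietoris spectral sequence gives filtrations
\[0=F_{-1}^i\subset F_0^i\subset\dots\subset F_q^i=H_q(U^i)\]
in which $F_l^i/F_{l-1}^i$ is a subquotient of $\bigoplus_{|I|=l+1}H_{q-l}(U_I^i)$, naturally in $i$.
Hence a subspace of codimension $\le\binom N{l+1}c$ in $F_l^i$ is mapped into $F_{l-1}^{i+1}$.
Apply this for $(i,l)=(0,q),(1,q-1),\dots,(q,0)$.
It follows that the kernel of $H_q(U^0)\to H_q(U^{q+1})$ has codimension $\le2^Nc$.
\end{proof}

Fix an extremal subset $E$ and put
\[\beta(p,r)=b\bigl(E\cap B(p,r),\,E\cap B(p,5r)\bigr).\]
Consider the sets $U_\alpha^i=E\cap B(y_\alpha,10^is)$ for points $y_1,\dots,y_N\in M$ and $s>0$.
If $U_I^i\ne\emptyset$ and $\alpha\in I$, then the triangle inequality gives
\[U_I^i\subset E\cap B(y_\alpha,10^is)\subset E\cap B(y_\alpha,5\cdot10^is)\subset U_I^{i+1}.\]
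Therefore Lemma \ref{lem:rank} yields
\begin{equation}\label{eq:cover}
b(U^0,U^{n+1})\le(n+1)2^N\max_{\alpha,\ 0\le i\le n}\beta(y_\alpha,10^is).
\end{equation}

\begin{thm}\label{thm:betti}
For $p\in M$ and $r\le1/50$, we have $\beta(p,r)\le C(n)$.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:ind} to $\beta$.
Cover $B(p,r)$ by $C(n)$ balls of radius $s=10^{-n-3}r$ centered in it.
Then $E\cap B(p,r)\subset U^0$ and $U^{n+1}\subset E\cap B(p,5r)$, so \eqref{eq:cover} gives (a) with $A=C(n)$.

In (b), the inclusion of $E\cap B(p,r)$ in $E\cap B(p,5r)$ is homotopic to the composition
\[E\cap B(p,r)\xrightarrow{\ \Phi^{12r}\ }E\cap B(x,r/4)\subset E\cap B(x,5r/4)\subset E\cap B(p,5r).\]
Hence $\beta(p,r)\le\beta(x,r/4)$.
In (c), this inclusion factors through $E\cap B(x,3r)$, which is empty or contractible.
So we can take $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
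Cover $M$ by $C(n,D)$ balls of radius $s=10^{-n}/50$.
Then $U^0=U^{n+1}=E$, so $b(E,E)\le C(n,D)$ by \eqref{eq:cover} and Theorem \ref{thm:betti}.

It remains to see that $H_q(E)=0$ for $q>n$.
By Lemma \ref{lem:flow}, the metric space $E$ is locally contractible, so its singular and \v Cech cohomology agree \cite[Ch.~6]{S}.
The latter vanishes in degrees $>n$, since $E\subset M$ has covering dimension $\le n$.
Over a field, homology vanishes in the same degrees.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonneg} for part (2)]
By rescaling, $b(E\cap B(p,r),E)\le\beta(p,r)\le C(n)$ for all $r>0$.
Any finitely many cycles lie in one ball, so $b(E,E)\le C(n)$.
The higher homology vanishes as above.
\end{proof}

\section{Volumes of extremal subsets}\label{sec:vol}

Fix $\delta=3^{-n-4}$ and $\eta=\delta^2/20$, so that $6\eta\le\sin\delta$ and $6\eta\le1-\cos\delta$.

\begin{dfn}\label{dfn:cell}
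Let $0\le k\le n+1$ and $0<r\le\eta$.
An open set $U\subset M$ of diameter $\le r$ is a \emph{$(k,r)$-cell} if there are points $a_i,b_i\notin U$, $1\le i\le k$, such that, for every $y\in U$ and every choice of minimal geodesics:
\begin{enumerate}
\item $|a_iy|\ge r/\eta$;
\item $\angle a_iyb_i\ge\pi-\delta$;
\item $\angle a_iya_j\ge\pi/2-\delta$ and $\angle a_iyb_j\ge\pi/2-\delta$ whenever $i<j$.
\end{enumerate}
We put $F=(\dist_{a_1},\dots,\dist_{a_k}):U\to\mathbb R^k$.
\end{dfn}

\begin{lem}\label{lem:open}
If an extremal subset $E$ meets a $(k,r)$-cell $U$, then $\dim E\ge k$.
\end{lem}

\begin{proof}
Let $y\in E\cap U$ and $1\le j\le k$.
Let $(c,e)$ be either $(a_j,b_j)$ or $(b_j,a_j)$.
By (2), we have $d_y\dist_c(e'_y)\ge\cos\delta$.
So $\nabla_y\dist_c$ is nonzero, and its direction $\xi$ satisfies $\angle(c'_y,\xi)\ge\pi-\delta$.
Since triangles in $\Sigma_y$ have perimeter $\le2\pi$, conditions (2) and (3) give
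\[\angle(e'_y,\xi)\le2\delta,\qquad|\angle a_iye-\pi/2|\le2\delta\quad(i<j)\]
for all choices of minimal geodesics.
Thus $|d_y\dist_{a_i}(\xi)|\le4\delta$ for $i<j$.
Also, $d_y\dist_{a_j}(\xi)$ is $\ge\cos2\delta$ if $c=a_j$, and is $\le-\cos2\delta$ if $c=b_j$.

For $v\in\mathbb R^k$, put $h_v=\sum_i3^{-i}|\dist_{a_i}-v_i|$.
If $h_v(y)>0$, choose $j$ with $|a_jy|\ne v_j$, and choose $c$ so that the $j$-th term decreases in the direction $\xi$.
Then
\[d_yh_v(\xi)\le4\delta\sum_{i<j}3^{-i}-3^{-j}\cos2\delta+\sum_{i>j}3^{-i}\le2\delta-3^{-j-1}<-\delta.\]
The gradient curve of $\dist_c$ leaves $y$ in the direction $\xi$ and stays in $E$.
So, for any point $x$, the point $y$ is not a local minimum point of $h_v+\delta\dist_x$ on $E$.

Now fix $x\in E$ and $\rho>0$ with $\bar B(x,\rho)\subset U$, and take any $v$ with $h_v(x)<\delta\rho$.
A minimum point $y$ of $h_v+\delta\dist_x$ on $E\cap\bar B(x,\rho)$ satisfies $\delta|xy|\le h_v(x)<\delta\rho$.
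It is therefore a local minimum point on $E$, and so $h_v(y)=0$, that is, $F(y)=v$.
Hence the Lipschitz image $F(E\cap U)$ contains a nonempty open subset of $\mathbb R^k$.
\end{proof}

\begin{lem}\label{lem:triple}
There is $L=L(n)$ such that any set $S\subset M$ of $L$ points with diameter $\le1$ contains distinct points $a$, $x$, $b$ satisfying
\begin{equation}\label{eq:triple}
|ax|\le\eta|ab|,\qquad|bx|\le|ba|-(1-\eta)|ax|.
\end{equation}
\end{lem}

\begin{proof}
Choose $Q=Q(n)$ so that, among any $Q+1$ directions at a point, two make an angle $\le\sqrt\eta$.
By \eqref{eq:pack}, there is $N=N(n)$ such that a set of diameter $d\le1$ splits into $N$ sets of diameter $\le\eta d/8$.
Put $L=2N^Q$.
Passing repeatedly to a largest piece, we get sets $S=S_0\supset\dots\supset S_Q$ with $\diam S_{i+1}\le(\eta/8)\diam S_i$, each having at least two points.

Fix $a\in S_Q$, and let $x_i$ be a point of $S_i$ farthest from $a$.
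Since $|ax_i|\ge\frac12\diam S_i$, we have $0<|ax_j|\le(\eta/4)|ax_i|$ for $i<j$.
Choose $i<j$ with $\angle x_iax_j\le\sqrt\eta$, and put $b=x_i$ and $x=x_j$.
Then \eqref{eq:cos} with $R=|ab|$ gives
\[1-\frac\eta2\le\cos\angle bax\le\frac{|ba|-|bx|}{|ax|}+\frac\eta2.\qedhere\]
\end{proof}

Let $U$ be a $(k,r)$-cell with $k\le n$, and let $0<\rho\le r$.
Call $x\in U$ \emph{$\rho$-good} if $U\cap B(x,\eta\rho/4)$ is a $(k+1,\eta\rho/2)$-cell, and \emph{$\rho$-bad} otherwise.

\begin{lem}\label{lem:bad}
A $\rho$-discrete set of $\rho$-bad points of $U$ has at most $C(n)(r/\rho)^k$ elements.
\end{lem}

\begin{proof}
The image $F(U)$ is covered by at most $(2r/\eta\rho)^k$ cubes of side $\eta\rho$.
It suffices to show that any $\rho$-discrete set of $L$ points of $U$ that is mapped into one cube contains a $\rho$-good point.
Take $a$, $x$, $b$ in such a set as in Lemma \ref{lem:triple}.
We check Definition \ref{dfn:cell} for $U\cap B(x,\eta\rho/4)$, adding the pair $(a_{k+1},b_{k+1})=(a,b)$.

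Let $y\in U\cap B(x,\eta\rho/4)$ and $e\in\{a,b\}$.
Then $\rho/2\le|ye|\le r$, which gives (1).
For $i\le k$ we have $|a_iy|-|a_ie|\le2\eta\rho$.
So \eqref{eq:cos} with $R=r/\eta$ gives
\[\cos\angle a_iye\le4\eta+2\eta\le\sin\delta,\]
which is (3).
Finally, $|xy|\le\eta|ax|$, so $|ya|\le(1+\eta)|ax|$.
By \eqref{eq:triple},
\[|ya|\le\tfrac32\eta|yb|,\qquad|by|-|ba|\le-(1-2\eta)|ax|\le-(1-3\eta)|ya|.\]
Now \eqref{eq:cos} with $R=|yb|$ gives $\cos\angle bya\le-1+6\eta\le-\cos\delta$, which is (2).
\end{proof}

\begin{thm}\label{thm:vol}
Let $E$ be a nonempty extremal subset, and let $m$ be the integer part of $\dim E$.
For every $(k,r)$-cell $U$ with $k\le m+1$ and every $\varepsilon>0$,
\[N_\varepsilon(E\cap U)\le C(n)\max\{1,r/\varepsilon\}^m.\]
\end{thm}

\begin{proof}
We use reverse induction on $k$.
For $k=m+1$, the set $E\cap U$ is empty by Lemma \ref{lem:open}.
Let $k\le m$.
We may assume $\varepsilon\le r$.
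Put $\rho_j=2^{-j}r$, and choose $J\ge0$ with $\varepsilon\le\rho_J<2\varepsilon$.
For $0\le j\le J$, let $X_j$ be the set of points of $U$ that are $\rho_j$-good and are $\rho_i$-bad for all $0\le i<j$.
Let $Y$ be the rest of $U$.

The points of $Y$ are $\rho_J$-bad.
By Lemma \ref{lem:bad} and \eqref{eq:pack},
\[N_\varepsilon(Y)\le C(n)2^{Jk}\le C(n)(r/\varepsilon)^m.\]
Likewise, $X_j$ is covered by $C(n)2^{jk}$ balls of radius $2\rho_j$.
This is trivial for $j=0$, and is Lemma \ref{lem:bad} at the scale $\rho_{j-1}$ for $j\ge1$.
By \eqref{eq:pack}, $X_j$ is then covered by $C(n)2^{jk}$ balls of radius $\eta\rho_j/4$ centered in $X_j$.
Their intersections with $U$ are $(k+1,\eta\rho_j/2)$-cells.
If $k=m$, these cells miss $E$ and we are done.
If $k<m$, the induction hypothesis gives
\[\sum_{j=0}^JN_\varepsilon(E\cap X_j)\le C(n)\sum_{j=0}^J2^{jk}\Bigl(\frac{\rho_j}\varepsilon\Bigr)^m\le C(n)\Bigl(\frac r\varepsilon\Bigr)^m\sum_{j=0}^\infty2^{-j}.\qedhere\]
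\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The space $M$ is covered by $C(n,D)$ balls of radius $\eta/2$, and these are $(0,\eta)$-cells.
By Theorem \ref{thm:vol}, for every $\varepsilon\le1/50$, the set $E$ is covered by $C(n,D)\varepsilon^{-m}$ balls of radius $\varepsilon$.
Hence $\dim E=m$ and $\mathcal H^m(E)\le C(n,D)$ for the metric of $M$.

To pass to $d_E$, let $\chi(p,r)$ be the least number of closed $d_E$-balls of radius $20r$ needed to cover $E\cap B(p,r)$.
Condition (a) of Proposition \ref{prop:ind} holds with $A=C(n)$ by \eqref{eq:pack}.
A compression of $B(x,3r)$ to radius $t$ joins each point of $E\cap B(p,r)$ to $E\cap\bar B(x,t)$ by a curve in $E$ of length $\le12r$.
This gives (b), since $12r+20(r/4)\le20r$, and it gives (c) with $a=1$.
Thus $\chi\le C(n)$.
Consequently $E$ is covered by $C(n,D)\varepsilon^{-m}$ closed $d_E$-balls of radius $20\varepsilon$, and the same bound on $\mathcal H^m(E)$ holds for $d_E$.
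\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:precpt}]
By Lemma \ref{lem:flow}, $d_E(x,y)\le4|xy|$ for all $y\in E$ close to a given $x\in E$.
So a connected $E$ is also connected for $d_E$.
The coverings by $d_E$-balls obtained above then bound its diameter, and Gromov's precompactness criterion \cite[7.4.15]{BBI} applies.
\end{proof}

\begin{thebibliography}{BGP}

\bibitem[BBI]{BBI}
D. Burago, Yu. Burago, and S. Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem[BGP]{BGP}
Yu. Burago, M. Gromov, and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no.~2, 1--58.

\bibitem[C]{C}
J. Cheeger, \emph{Critical points of distance functions and applications to geometry}, Lecture Notes in Math. 1504, Springer, 1991, 1--38.

\bibitem[EF]{EF}
P. Erd\H{o}s and Z. F\"uredi, \emph{The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. 17 (1983), 275--283.

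\bibitem[F1]{F1}
T. Fujioka, \emph{Uniform boundedness on extremal subsets in Alexandrov spaces}, arXiv:1809.00603.

\bibitem[F2]{F2}
T. Fujioka, \emph{Regular points of extremal subsets in Alexandrov spaces}, arXiv:1905.05480.

\bibitem[FG]{FG}
T. Fujioka and S. Gu, \emph{Topological regularity of Busemann spaces of nonpositive curvature}, arXiv:2504.14455.

\bibitem[G]{G}
M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981), 179--195.

\bibitem[HY]{HY}
B.-X. Han and L. Yin, \emph{On the structure of Busemann spaces with non-negative curvature I}, arXiv:2508.12348.

\bibitem[K]{K}
V. Kapovitch, \emph{Perelman's stability theorem}, Surv. Differ. Geom. 11, Int. Press, 2007, 103--136.

\bibitem[LOZ]{LOZ}
N. Lebedeva, S. Ohta, and V. Zolotov, \emph{Self-contracted curves in spaces with weak lower curvature bound}, arXiv:1902.01594.

\bibitem[LN]{LN}
N. Li and A. Naber, \emph{Quantitative estimates on the singular sets of Alexandrov spaces}, Peking Math. J. 3 (2020), 203--234.

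\bibitem[LS]{LS}
Z.-D. Liu and Z. Shen, \emph{On the Betti numbers of Alexandrov spaces}, Ann. Global Anal. Geom. 12 (1994), 123--133.

\bibitem[MY]{MY}
A. Mitsuishi and T. Yamaguchi, \emph{Locally Lipschitz contractibility of Alexandrov spaces and its applications}, Pacific J. Math. 270 (2014), 393--421.

\bibitem[PP]{PP1}
G. Perelman and A. Petrunin, \emph{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, St. Petersburg Math. J. 5 (1994), 215--227.

\bibitem[Pet]{Pet}
A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. 11, Int. Press, 2007, 137--201.

\bibitem[S]{S}
E. H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[Y]{Y}
T. Yamaguchi, \emph{Collapsing and essential coverings}, arXiv:1205.0441.

\end{thebibliography}

\end{document}
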